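# Critical five-state Potts antiferromagnets on planar lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two-dimensional lattices on which the five-state Potts antiferromagnet is critical. The existence of such a lattice was left open when the bisected-hexagonal lattice, the main candidate, was found numerically to have a weak first-order transition. We prove that the uniform model is critical at zero temperature on a periodic planar graph. With two antiferromagnetic couplings, whose ratio can be arbitrarily close to one, a periodic planar graph has a second-order transition at positive temperature, with specific-heat exponent $14/15$. On a nonplanar two-dimensional lattice the Potts spins themselves can be made critical, with $\eta=1/4$. The proofs use exact equivalences with a critical Ising model.

## I. INTRODUCTION

The ferromagnetic $q$-state Potts model [1] on the square lattice has a first-order transition for every $q>4$ [2]. The antiferromagnetic (AF) model depends strongly on the lattice, and its known critical points on planar lattices have $q\le4$.

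AF transitions do occur for arbitrarily large $q$ [3], but for $q>4$ they were first order whenever their order could be decided. Delfino and Tartaglia [4] found that field theory allows a second-order transition at $q=5$, through their solution V. Early numerical work [5] pointed to the bisected-hexagonal lattice. Salas [6] then showed by high-precision simulations that its transition is weakly first order. He named as the main remaining problem the search for a lattice on which the five-state AF model is critical.

We construct such lattices in two settings.

* **(a) Zero temperature.** All edges carry the same coupling $J<0$, and $\epsilon=e^{\beta J}$. At $\epsilon=0$ the model is the uniform measure on proper 5-colorings.
* **(b) Positive temperature.** Each edge carries one of two finite couplings $J_1,J_2<0$, and $\epsilon=\beta-\beta_c$ with $0<\beta_c<\infty$.

Let $\psi(\epsilon)$ be the thermodynamic limit of $\log Z$ per unit cell. We write $f\asymp g$ when $f/g$ lies between two positive constants.

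**Theorem 1.** *In each setting there is a doubly periodic simple planar graph (with, in (b), a choice of couplings and of $\beta_c$) on which the five-state AF model has the following properties.*

1. *At $\epsilon=0$ the Gibbs state is unique.*
2. *In this state, for a periodic family of vertex pairs $(a_x,b_x)$,*
$$\operatorname{cov}\bigl(\delta_{\sigma_{a_x},\sigma_{b_x}},\,\delta_{\sigma_{a_y},\sigma_{b_y}}\bigr)\asymp|x-y|^{-1/4}.$$
3. *There is a constant $\psi_1$ such that, for small $\epsilon\ne0$,*
$$\psi(\epsilon)-\psi(0)-\psi_1\epsilon\asymp|\epsilon|^{16/15}. \tag{1}$$

*In (b), the ratio $J_1/J_2$ can be taken arbitrarily close to $1$.*

In (b), $\psi$ is convex in $\beta$. Hence (1) shows that the energy differs from its critical value by an amount $\asymp|\beta-\beta_c|^{1/15}$. There is no latent heat, and the transition is second order with $\alpha=14/15$.

The critical observable in Theorem 1 is invariant under color permutations. Without planarity we can also make the colors critical.

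**Theorem 2.** *In each setting there is a doubly periodic graph of bounded degree such that, at $\epsilon=0$, the Gibbs state is unique and a periodic family of vertices $r_x$ satisfies*
$$\langle\delta_{\sigma_{r_x},\sigma_{r_y}}\rangle-\tfrac15\asymp|x-y|^{-1/4}.$$

The unit cells are very large, and these critical points are not solution V. We do not settle the case of a single coupling at positive temperature.

We build on the series–parallel calculus [7], on decoration transformations [8], and on the relation between trivalent vertex models and the Ising model [9]. Decorated lattices were used in Ref. [3]. Gadgets that simulate other models approximately appear in complexity theory [10,11] and in universal spin models [12]. An approximation could move a system off criticality, so ours must be exact. The main new ingredient is a planar gadget that transmits an Ising variable while canceling every color correlation.

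Section II fixes notation and describes the target Ising model. Section III builds the gadgets, Sec. IV proves the theorems, and Sec. V discusses what remains open. Two auxiliary estimates are in the appendices.

## II. BASIC SETUP

### A. The five-state Potts model

The partition function is
$$Z=\sum_{\sigma:V\to\{1,\dots,5\}}\ \prod_{e=\{x,y\}}w_e^{\delta_{\sigma_x,\sigma_y}},\qquad w_e=e^{\beta J_e},$$
with $0^0=1$. An edge with $w_e=0$ is called *hard*. We often use the same letter for a vertex and its color.

A *gadget* is a finite graph with distinguished vertices, its *terminals*. Its weight is obtained by summing over the colors of the other vertices. It *realizes* a function $F$ if its weight at $\epsilon=0$ is a positive multiple of $F$. It is *planar* if it can be drawn in a disk with the terminals on the boundary, in the listed order. A function of colors is *invariant* if global color permutations leave it unchanged.

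A two-terminal gadget acts as an edge of some effective weight. Parallel composition gives $y_1y_2$, and series composition gives
$$y_1\bowtie y_2=\frac{y_1y_2+4}{y_1+y_2+3}. \tag{2}$$

For a color $a$, put $e_a(c)=5\delta_{ac}-1$. An edge of weight $y$ contributes a multiple of $1+t\,e_a(c)$, where $t=(y-1)/(y+4)$. Every function $m$ on the colors with zero sum satisfies
$$\tfrac15\sum_u m(u)\,e_u=m. \tag{3}$$
In particular, $t$ is multiplicative in series.

### B. The target Ising model

For $0<\rho<1$, define the ferromagnetic triangle weight
$$\Phi_\rho(s_1,s_2,s_3)=1+\rho(s_1s_2+s_1s_3+s_2s_3),\qquad s_i=\pm1.$$
Our target is the kagome-lattice model with $\Phi_{1/2}$ on the up triangles and $\Phi_{2/3}$ on the down triangles.

Write $\Phi_\rho=\frac12\sum_{S=\pm1}\prod_i(1+\sqrt\rho\,Ss_i)$ and sum over the $s$ spins. The result is the hexagonal-lattice Ising model with $\tanh K=1/\sqrt3$, which is its critical point.

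Two facts about that model follow from the isoradial results of Ref. [13]. Its two-point function is $\asymp r^{-1/4}$ at distance $r$. Its magnetization at the center of a ball of radius $L$ with plus boundary conditions is $O(L^{-1/8})$.

Given the $S$ spins, the $s$ spins are independent. The mean of each is a fixed positive combination of its two neighbors. Therefore
$$\langle s_xs_y\rangle\asymp|x-y|^{-1/4},\qquad \langle s_x\rangle^+_L\le CL^{-1/8}. \tag{4}$$
The second bound implies that the Gibbs state is unique. Appendix A deduces that, on tori with $N$ sites and for small $h$,
$$p(h):=\lim_{N\to\infty}N^{-1}\log\bigl\langle e^{h\sum_xs_x}\bigr\rangle\asymp|h|^{16/15}. \tag{5}$$

## III. EXACT GADGETS

All weights in this section are evaluated at $\epsilon=0$.

### A. Two terminals

**Lemma 1.** *In setting (a), and for suitable couplings in setting (b), every positive rational number is the weight of a planar two-terminal gadget with no edge joining its terminals.*

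*Proof.* We first realize $2$ and $1/2$.

In (a), join two adjacent vertices to both terminals. There are 12 proper colorings when the terminals agree and 6 when they differ, so this *diamond* has weight $2$.

Next take a wheel with five spokes, delete one spoke, and use its two ends as terminals. The two counts are $4\cdot3^3=108$ and $(3^5-3)/4=60$, so the weight is $9/5$. Then
$$0\bowtie\tfrac95=\tfrac56,\qquad \bigl(\tfrac56\bigr)^2\cdot\tfrac95\cdot2^2=5,\qquad 0\bowtie5=\tfrac12 .$$

In (b), put $\kappa_i=-\beta_cJ_i$. For small $\kappa_i$, a two-edge path with coupling $J_1$ has $\log y\sim\kappa_1^2/5$. A three-edge path with coupling $J_2$ has $\log y\sim-\kappa_2^3/25$. Take $m$ parallel paths of the first kind and $n$ of the second. For large $m$ and $n$, their weights are exactly $2$ and $1/2$ at values
$$\kappa_1\sim(5\log2/m)^{1/2},\qquad\kappa_2\sim(25\log2/n)^{1/3}.$$
A suitable choice of $m,n$ makes $\kappa_1/\kappa_2$ as close to $1$ as we wish.

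We now have all integer powers of $2$. The identities
$$2\bowtie4=\tfrac43,\qquad \tfrac12\bowtie4=\tfrac45,\qquad \tfrac15\bowtie16=\tfrac38,\qquad 2\bowtie3=\tfrac54$$
give $1/3$, $1/5$, $3$ and $5$ in turn. For a prime $p\ge7$,
$$2\bowtie(p-2)=\frac{2p}{p+3},\qquad 2\bowtie(p-5)=\frac{2(p-3)}{p}.$$
All prime factors of $p-2$, $p\pm3$ and $p-5$ are smaller than $p$. By induction we obtain $p$ and $1/p$. ∎

From now on we use edges of arbitrary positive rational weight. Replacing them by the gadgets of Lemma 1 preserves planarity and produces a simple graph.

### B. Three terminals

**Lemma 2.** *Every invariant function $F(a,b,c)$ with positive rational values is realized by a planar gadget.*

*Proof.* Such a function takes five values: $F_0$ when all colors differ, $F_{ab},F_{ac},F_{bc}$ when exactly one pair agrees, and $F_1$ when all agree. Put
$$I(F)=\frac{F_1F_0^2}{F_{ab}F_{ac}F_{bc}}.$$
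Two such functions with the same $I$ differ by a constant and by three rational edges, which can be drawn along the boundary of the disk. It is therefore enough to realize every positive rational value of $I$.

*Values near $1$.* A star with three legs of weight $2$ has $(F_0,F_{ab},F_1)=(8,9,12)$. Add edges $ab$, $ac$, $bc$ of weights $8/9$, $12/7$, $4/5$. The result is
$$8\left(1+\tfrac{13}{14}\delta_{ac}-\tfrac1{10}\delta_{bc}\right).$$
This is a multiple of $1+\alpha e_a(c)+\alpha' e_b(c)$ with $\alpha,\alpha'$ rational and nonzero.

By (3), an edge attached in series at $a$ multiplies $\alpha$ by any chosen rational $t\in(-\frac14,1)$. The same holds for $b$ and $\alpha'$. We thus realize $1+A\delta_{ac}+B\delta_{bc}$ for all small rational $A,B$. For this function
$$I=1-\frac{A}{1+A}\,\frac{B}{1+B},$$
which takes every rational value near $1$.

*General values.* A star with real leg weights $(y,y,Y)$ has
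$$I=\frac{(y^2Y+4)(2y+Y+2)^2}{(y^2+Y+3)(yY+y+3)^2}.$$
This tends to $0$ as $y=Y\to\infty$. It is unbounded if we let $y\to0$ and then $Y\to\infty$. So it equals any given rational $I_0\ne1$ at some $y,Y>0$. There $Y\neq1$, because $Y=1$ gives $I=1$.

The weight of this star is $W^*=T_YF^*$, where
$$(T_YF)(a,b,c)=\sum_zF(a,b,z)\,Y^{\delta_{zc}},\qquad F^*=y^{\delta_{az}+\delta_{bz}}.$$
Note that $I(F^*)=1$ and that $T_Y$ is invertible.

Choose a rational $Y'$ near $Y$, and a rational invariant $W$ near $W^*$ with $I(W)=I_0$. Then $F=T_{Y'}^{-1}W$ is rational, invariant and close to $F^*$. Hence it is positive and $I(F)$ is near $1$, so $F$ is realizable. One more edge, of weight $Y'$, realizes $W$. ∎

### C. A bond that transmits no color

A *port* is a pair of vertices $(a,b)$, with Ising variable $s=2\delta_{ab}-1$. A gadget whose terminals are grouped into ports is *blind* if its weight depends only on the port variables. An edge across a port multiplies the weight by any chosen positive rational function of $s$, up to a constant.

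**Lemma 3.** *Let $\chi=101/100$ and $\lambda=(\chi^2-1)/(\chi^2+4)$. There is a planar gadget with terminals $a,b,c,d$ that realizes*
$$X(a,b,c,d)=1+\lambda\,\delta_{ab}\,e_c(d). \tag{6}$$
*Consequently there is a blind planar gadget with two ports that realizes $1+t_0ss'$, where $t_0=1/201$.*

*Proof.* For zero-sum functions $m,m'$ on the colors, let $m*m'$ be their pointwise product minus its average. This operation is bilinear, and
$$e_b*e_c=\begin{cases}3e_b,&b=c,\\-e_b-e_c,&b\ne c.\end{cases}$$
Checking the two cases gives the key identity
$$e_b*(e_b*e_c-2e_c)=3e_c. \tag{7}$$
Its right-hand side does not depend on $b$.

Place $a,b,c,d$ around a disk, with an inner vertex $u$ near the side $ab$ and an inner vertex $v$ near $bc$. The triangles $abu$, $bcv$ and $uvd$ have disjoint interiors. Fill them with gadgets realizing
$$1+\tfrac1{12}\delta_{ab}e_b(u),\qquad 1+\tfrac1{12}(e_b*e_c-2e_c)(v),\qquad 1+48\lambda\,(e_u*e_v)(d).$$
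These functions are invariant and rational. They are positive because $e_b*e_c-2e_c\ge-11$, $e_u*e_v\ge-3$ and $144\lambda<1$. So Lemma 2 applies.

Average the product over $u$ and $v$. By (3) and bilinearity, the result is
$$1+\frac{48\lambda}{144}\,\delta_{ab}\,\bigl[e_b*(e_b*e_c-2e_c)\bigr](d).$$
By (7), this is (6).

Finally, $(1+4\lambda)/(1-\lambda)=\chi^2$. Add an edge $ab$ of weight $1/[\chi(1-\lambda)]$ and an edge $cd$ of weight $1/\chi$. The weight becomes $1$ if $s=s'$ and $1/\chi$ otherwise. ∎

We call the last gadget a *weak bond*. To reach criticality we need many weak bonds in parallel. In the plane, this requires copying a port variable.

### D. Ising vertices

Consider a finite plane tree whose inner vertices have degree three. Put an Ising spin on each edge and a weight $\Phi_{\rho_v}$ at each inner vertex $v$, with $\rho_v\in(0,1)$ rational.

**Lemma 4.** *There is a plane graph, called a cell, with one port on its outer boundary for each leaf edge, in the same cyclic order, and with the following property. The total weight of its colorings with given port variables is proportional to the weight of the tree with those leaf spins.*

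*Proof.* Take a triangulated polygon, and give each side of each triangle the variable $s=2\delta-1$. A triangle cannot have exactly two variables equal to $+$. The other five patterns are allowed.

Put $n(+)=1$ and $n(-)=4$. Put $n(\Delta)=1,4,12$ for a triangle $\Delta$ with one, two or three colors. Adding the triangles one at a time shows that an allowed assignment of all the variables comes from exactly
$$5\prod_\Delta n(\Delta)\Big/\prod_{\text{chords }e}n(s_e)$$
colorings. We can cancel these factors by Lemma 2 and by edges on the chords. Hence we can give each triangle arbitrary positive rational weights on its five allowed patterns, with the colors summed out.

Now fix $\rho$. Choose a rational $\xi\in(1,\rho^{-1/2})$ and put
$$\zeta=\frac{1+\rho\xi^2}{2\rho\xi}>\xi,\qquad z_+=\xi,\quad z_-=-\zeta,\qquad \pi_+=\frac{\zeta}{\xi+\zeta},\quad\pi_-=\frac{\xi}{\xi+\zeta}.$$
Define
$$R(r_1,r_2,r_3)=\pi_{r_1}\pi_{r_2}\pi_{r_3}\bigl[1+\rho(z_{r_1}z_{r_2}+z_{r_1}z_{r_3}+z_{r_2}z_{r_3})\bigr].$$
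The bracket vanishes on $(+,+,-)$. It equals $\rho(\zeta^2-\xi^2)>0$ on $(+,-,-)$, and it is positive when all signs agree. So $R$ is an admissible triangle weight.

The matrix $M(+,s)=1+s/\zeta$, $M(-,s)=1-s/\xi$ is positive, and
$$\sum_r\pi_rM(r,s)=1,\qquad\sum_r\pi_rz_rM(r,s)=s.$$
Therefore
$$\sum_{r_1,r_2,r_3}R(r_1,r_2,r_3)\prod_iM(r_i,s_i)=\Phi_\rho(s_1,s_2,s_3). \tag{8}$$

A triangle with two sides $r,s$ and a free third side can implement $M$. The third variable is determined unless $r=s=-$, and in that case we split the weight equally between its two values.

Attach three such triangles to a central triangle of weight $R$. This gives a hexagon whose alternate sides are ports, and by (8) its weight is $\Phi_\rho$. Gluing these hexagons along their ports, as the tree prescribes, gives the cell. ∎

**Lemma 5.** *For every rational $\rho\in(0,1)$, there is a blind planar gadget with three ports that realizes $\Phi_\rho$.*

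*Proof.* Take the cell of a binary tree with one root edge and $k$ leaves, together with its mirror image. Join corresponding leaf ports by weak bonds, and use the two root ports as terminals. This gadget is planar.

The two cells interact only through their leaf variables. By color symmetry, the contribution of each cell depends on the colors of its root port only through the root variable. So the gadget is blind.

Fixing the root colors divides the total weight in Lemma 4 by $5n(s)$, and an edge on each root port cancels the factor $n(s)$. What remains is the partition function of a flip-symmetric Ising network with positive rational weights. It is proportional to $1+\theta ss'$, with $\theta<1$ rational.

As all $\rho_v\to1$, the spins within each tree are forced to agree, and $\theta\to\tanh(k\operatorname{artanh}t_0)$. Choose $k$ and then the $\rho_v$ so that $\theta>\sqrt\rho$.

Attach three copies of this gadget to the cell of a single vertex with parameter $\rho/\theta^2$. The result is blind, and its weight is proportional to
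$$\sum_{r_1,r_2,r_3}\Phi_{\rho/\theta^2}(r_1,r_2,r_3)\prod_i(1+\theta r_is_i)=8\,\Phi_\rho(s_1,s_2,s_3).\qquad∎$$

## IV. THE CRITICAL LATTICES

### A. The planar lattice

Replace each kagome site $x$ by a port $(a_x,b_x)$, drawn as a short segment separating the two triangles that meet at $x$. Put an edge of weight $4$ across each port, so that both values of $s_x$ have total weight $20$. Fill the up triangles with the gadget for $\Phi_{1/2}$ and the down triangles with the gadget for $\Phi_{2/3}$.

Appendix B provides a planar two-terminal gadget with
$$\log y=g\epsilon+O(\epsilon^2),\qquad g\ne0. \tag{9}$$
Put $\ell$ copies of it across each port, with $\ell$ to be chosen below. They have no effect at $\epsilon=0$. The resulting graph is planar, simple and doubly periodic.

Sum over the interiors of the gadgets at $\epsilon=0$. The variables $s_x$ then follow exactly the Ising model of Sec. II B. Given these variables, the colors of different ports are independent and uniform. Given the port colors, the gadget interiors are independent, with determined laws.

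The same description holds in any finite union of gadgets with fixed boundary ports. Hence the port variables of every Potts Gibbs state form an Ising Gibbs state, and they determine the Potts state. Uniqueness follows. The covariance in Theorem 1 equals $\frac14\langle s_xs_y\rangle$, so (4) proves part 2.

### B. The singularity of the free energy

Work on a torus with $N$ ports, and put $\Sigma=\sum_xs_x$. Each gadget weight is smooth in $\epsilon$ and strictly positive at $\epsilon=0$. Therefore
$$\frac{Z(\epsilon)}{Z(0)}=e^{c_1\epsilon N+O(\epsilon^2N)}\bigl\langle e^{\epsilon(V+B\Sigma)}\bigr\rangle,\qquad B=\frac{\ell g}{2}.$$
Here the average is taken at $\epsilon=0$. The function $V$ is a periodic sum of local functions of the port colors, and it does not depend on $\ell$.

Let $U(s)$ be the conditional mean of $V$ given $s$. The ports are conditionally independent, and recoloring one changes $V$ by a bounded amount. The bounded-differences inequality therefore lets us replace $V$ by $U$, at the cost of a factor $e^{O(\epsilon^2N)}$.

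Choose $K_0$ so that both $K_0\Sigma+U$ and $K_0\Sigma-U$ are nondecreasing in $s$. Then choose $\ell$ so that $|B|>K_0$.

For nondecreasing $f_1,f_2$ we have
$$\log\langle e^{f_1+f_2}\rangle\ge\log\langle e^{f_1}\rangle+\langle f_2\rangle. \tag{10}$$
To see this, apply Jensen's inequality in the measure tilted by $e^{f_1}$. By the FKG inequality, the tilt does not lower the mean of $f_2$.

Suppose $\epsilon,B>0$. Apply (10) first to the pair $\epsilon(B-K_0)\Sigma$, $\epsilon(K_0\Sigma+U)$, and then to the pair $\epsilon(U+B\Sigma)$, $\epsilon(K_0\Sigma-U)$. Since $\langle\Sigma\rangle=0$,
$$\log\langle e^{\epsilon(B-K_0)\Sigma}\rangle\le\log\langle e^{\epsilon(U+B\Sigma)}\rangle-\epsilon\langle U\rangle\le\log\langle e^{\epsilon(B+K_0)\Sigma}\rangle. \tag{11}$$
The other signs reduce to this case by $s\to-s$ and $U\to-U$.

The ratio $\langle U\rangle/N$ converges because the Gibbs state is unique. Divide (11) by $N$, let $N\to\infty$, and use (5). The $O(\epsilon^2)$ errors are negligible, so we obtain (1). This completes the proof of Theorem 1. ∎

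### C. Critical spin correlations

**Lemma 6.** *If planarity is not required, every invariant function of finitely many colors with positive rational values is realizable.*

*Proof.* Let $\Pi=\prod_{i=1}^k\delta_{a_ib_i}$. Introduce new vertices $c_0,\dots,c_k$ and the gadgets $X(a_i,b_i,c_{i-1},c_i)$ of (6). By (3), summing over $c_1,\dots,c_{k-1}$ gives a multiple of $1+\lambda^k\Pi\,e_{c_0}(c_k)$.

Join $c_0$ and $c_k$ by an edge with parameter $t$, and sum over both. This gives a multiple of $1+4t\lambda^k\Pi$. So we realize $y^\Pi$ for every rational $y$ near $1$. Products of such gadgets give $y^\Pi$ for every positive rational $y$.

For each partition of the terminals, the indicator that its blocks are monochromatic has the form $\Pi$. By Möbius inversion, every function in the statement is a constant times a product of factors $y^\Pi$. ∎

*Proof of Theorem 2.* At each kagome site put five pairs of vertices and one further vertex $r$. For each color $c$, set $s^c=+1$ if some pair is colored $(c,c)$, and $s^c=-1$ otherwise.

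All 32 vectors $\mathbf s=(s^1,\dots,s^5)$ occur. Let $\mathcal N(\mathbf s)$ count the colorings of the five pairs that give $\mathbf s$, and let $\bar s=\frac15\sum_cs^c$. Give the site the weight
$$\frac{1+\frac12(s^r-\bar s)}{\mathcal N(\mathbf s)}.$$
Give each triangle the weight $\prod_c\Phi_\rho(s_1^c,s_2^c,s_3^c)$, with $\rho=1/2$ or $2/3$ as before. These weights are invariant, rational and positive, so Lemma 6 realizes them.

The five fields $s^c$ are then independent copies of the critical Ising model. Given these fields, the colors $r_x$ are independent, with probabilities $\frac15[1+\frac12(s_x^c-\bar s_x)]$. Uniqueness follows as in Sec. IV A. For $x\ne y$,
$$\langle\delta_{r_x,r_y}\rangle-\frac15=\frac1{100}\sum_c\bigl\langle(s_x^c-\bar s_x)(s_y^c-\bar s_y)\bigr\rangle=\frac1{25}\langle s_xs_y\rangle .$$
Now apply (4). ∎

## V. CONCLUSIONS

The five-state AF model can be critical on a periodic planar lattice. It has a zero-temperature critical point with a single coupling, and a second-order transition at positive temperature with two. The first-order behavior found on the bisected-hexagonal lattice [6] is therefore not shared by every transition at $q=5$. In our example the temperature acts as the magnetic field of the underlying Ising model, which explains the exponent $16/15$.

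If any finite number of AF couplings is allowed, the positive-temperature construction works for every $q\ge3$. Parallel paths then give all real edge weights, and the star alone proves Lemma 2. Identity (7) becomes $e_b*[e_b*e_c-(q-3)e_c]=(q-2)e_c$, with $e_a(c)=q\delta_{ac}-1$. This does not conflict with the bound $q\le(7+\sqrt{17})/2$ of Ref. [4], which concerns a particular multiplet of massless particles.

Two problems remain. The first is a single coupling at positive temperature. Our gadgets can then be approximated, but the errors generate weak interactions of unbounded range. The stability theorems for the Ising critical point that we know [14] assume finite range and spin-flip symmetry.

The second is solution V. In the random-cluster expansion of a planar four-terminal gadget, only noncrossing connections occur. When consecutive terminals have different colors, the weight is therefore a linear combination of $1$, $\delta_{13}$ and $\delta_{24}$. Its four values obey $W_0+W_3=W_1+W_2$. The scattering amplitudes of solution III in Ref. [4] satisfy the same relation, whereas solution V has $S_0+S_3-S_1-S_2=\pm3\sqrt{2/5}$ at $q=5$. This suggests, but does not prove, that solution V should be sought on nonplanar lattices. See Ref. [15] for the related enlarged symmetry of the Potts model.

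## APPENDIX A: THE CRITICAL ISOTHERM

For the square lattice, the exponent in (5) is due to Camia, Garban and Newman [16]. We derive it from (4) by the standard correlation-inequality argument. By symmetry, take $h>0$, and put $L=\lceil h^{-8/15}\rceil$.

For the lower bound, divide the torus into blocks of side $L$, with block spins $M_j$. The FKG inequality and flip symmetry give
$$\langle e^{h\Sigma}\rangle\ge\prod_j\langle\cosh hM_j\rangle\ge\prod_j\bigl(1+\tfrac12h^2\langle M_j^2\rangle\bigr).$$
By (4), $\langle M_j^2\rangle\ge cL^{15/4}$ in the infinite-volume limit. Hence $p(h)\ge c'L^{-2}\ge c''h^{16/15}$.

For the upper bound, the magnetization in the field $h$ is at most its value with plus boundary conditions at distance $L$. By the GHS inequality, that value is concave in $h$. By GHS and Griffiths, the truncated correlations in its derivative are bounded by the infinite-volume two-point function at $h=0$. The magnetization is therefore at most
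$$\langle s_x\rangle^+_L+h\sum_{|y-x|\le L}\langle s_xs_y\rangle\le C\bigl(L^{-1/8}+hL^{7/4}\bigr)\le C'h^{1/15}.$$
Integrating over $h$ gives (5).

## APPENDIX B: TH GADGET OF EQ. (9)

Consider the series–parallel combinations of the two basic gadgets for $2$ and $1/2$. Suppose that every one of weight $1$ has $d\log y/d\epsilon=0$ at $\epsilon=0$.

Put any such combination in parallel with one of inverse weight. It follows that its logarithmic derivative depends only on its weight $y$. Call this derivative $D(y)$. Then $D(yy')=D(y)+D(y')$, and (2) gives
$$D(y\bowtie y')=\frac{yy'\,[D(y)+D(y')]}{yy'+4}-\frac{yD(y)+y'D(y')}{y+y'+3}.$$
The identity $2\bowtie4=4/3$ yields $D(3)=\frac{10}9D(2)$. The identity $6\bowtie6=8/3$ yields $D(3)=D(2)$. Hence $D(2)=0$.

This is false in both settings. In (a), the diamond has weight
$$\frac{12+4\epsilon+O(\epsilon^2)}{6+15\epsilon+O(\epsilon^2)},$$
whose derivative at $0$ is nonzero. In (b), a two-edge path has $t=[(w-1)/(w+4)]^2$, whose derivative is nonzero for $0<w<1$. So some combination of weight $1$ satisfies (9).
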